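\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bicross}{{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\dcross}{{\bowtie}}
\newcommand{\rbiprod}{{\cdot\kern-.33em\triangleright\!\!\!<}}
\newcommand{\codcross}{{\blacktriangleright\!\!\blacktriangleleft}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\wor}{{\rm wor}}
\newcommand{\extd}{{\rm d}}
\newcommand{\la}{{\triangleright}}
\newcommand{\ra}{{\triangleleft}}

\title{First order criteria for quantum differentials on cross products}
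\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bicovariant first order calculi on a double cross product $A\dcross H$, double cross coproduct $A\codcross H$, biproduct $A\rbiprod B$ or bicrossproduct $A\bicross H$ extend to an exterior algebra that is a super cross product of the same flavour. This replaces the sufficient conditions of Aziz and Majid, which involve forms of every degree, by a necessary and sufficient condition on the cotangent space. The extension can be taken to be the Woronowicz algebra in the first case, the maximal prolongation in the second, and either one in the last two. Counterexamples exclude the remaining two combinations. For biproducts and bicrossproducts we also decide existence from the calculus on $A$ alone. Applications include calculi on pointed Hopf algebras over reflection groups and an obstruction for the $q$-Euclidean groups. We also show that the classical calculus on the Lorentz group extends to a super bicrossproduct on the complex $\kappa$-Poincar\'e group exactly in spacetime dimensions $2$, $3$ and $5$.
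\end{abstract}
\maketitle

\section{Introduction}

A bicovariant first order calculus on a Hopf algebra $E$ is described by its cotangent space $V=E^+/I$, where $I$ is an $\Ad$-stable right ideal \cite{Wor}. It has a largest and a smallest strongly bicovariant exterior algebra, the maximal prolongation $\Omega_{\max}$ and the Woronowicz algebra $\Omega_\wor$. Both are hard to describe in general. When $E$ is assembled from two factors, as inhomogeneous quantum groups are, one would like to assemble its exterior algebra in the same way.

Aziz and Majid \cite[Theorems~3.1, 3.10, 4.1, 5.1]{AM} did this for the four standard flavours of cross product. They assume that exterior algebras on both factors are given, that the actions and coactions extend to all degrees compatibly with $\extd$, and that the extensions obey the super cross product axioms. The super cross product is then strongly bicovariant and the canonical coactions are differentiable. Their Lemmas~4.2 and~5.2 shorten the verification, but still presuppose an action on the whole exterior algebra of one factor. This leaves open when such data exist and which calculi on $E$ they produce.

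We show that both questions are decided in degree 1. Let $\varpi:E\to V$ be the Maurer--Cartan form. Theorems~\ref{thmdc}, \ref{thmcodc}, \ref{thmbip} and~\ref{thmbic} say that a bicovariant calculus extends to a super cross product \emph{if and only if} it meets the condition in the following table.
\begin{center}\small
\begin{tabular}{l|l|c|c}
$E$ & condition & $\Omega_{\max}$ & $\Omega_\wor$\\ \hline
$A\dcross H$ & $V=\varpi(A)\oplus\varpi(H)$ & can fail & always\\
$A\codcross H$ & $I=(I\cap A)\oplus(I\cap H)\oplus A^+H^+$ & always & can fail\\
$A\rbiprod B$ & $V=\varpi(A)\oplus\varpi(S^{-1}B)$, second term a submodule & always & always\\
$A\bicross H$ & $V=\varpi(A)\oplus\varpi(S^{-1}H)$, first term a submodule & always & always
\end{tabular}
\end{center}
The last two columns record whether the canonical exterior algebras are then super cross products. The two failures are Examples~\ref{exmax} and~\ref{exwor}. The higher forms on the factors, their (co)actions and all the compatibility identities are now conclusions. We make no assumption on dimensions or on the field, but we do need bijective antipodes, so the bialgebra versions in \cite{AM} are not treated.

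For the two inhomogeneous flavours we go further and start with only a calculus on $A$, with cotangent space $U$. If $B$ is graded and generated by its degree 1 part $X$, then Theorem~\ref{thmgraded} reduces existence on $A\rbiprod B$ to one inclusion of subspaces of $U\tens X$. The inclusion involves the double braiding and does not depend on the relations of $B$. Over a group algebra it says that certain group elements act as reflections. It fails for the standard calculus on $\C_q[SO_N]$, so the $q$-Hecke construction in \cite[Theorem~4.7]{AM} has no orthogonal counterpart with that calculus. On $A\bicross H$, existence is equivalent to extending $U$ to a crossed module over the whole Hopf algebra (Theorem~\ref{thmbicext}). Proposition~\ref{poinc} then finds all dimensions in which the $\kappa$-Poincar\'e group has a super bicrossproduct calculus that is classical on the Lorentz factor. The two-dimensional case is \cite[Proposition~5.5]{AM}.

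The closest other work concerns quantum principal bundles. Pflaum and Schauenburg \cite{PS} and Sciandra and Weber \cite{SW} construct calculi on smash and crossed product algebras from compatible data, with covariance under one factor. A coaction that is differentiable in degree 1 is known to be differentiable on maximal prolongations, see \cite[Lemma~4.29]{QRG} and \cite[Proposition~3.31]{DLW}. We use the same universal property, and it accounts for much of the double cross coproduct case. Del Donno, Latini and Weber \cite{DLW} point out that this principle does not cover Woronowicz algebras. First order calculi on finite group bicrossproducts were classified in \cite{NME}. Our uniform treatment of the four flavours rests on their description by injections and projections, due to Bespalov and Drabant \cite{BD}.

\section{Preliminaries on calculi and factorisations}

The first two subsections fix notation and collect known results. The other two contain the lemmas shared by the four flavours. We work over a field $k$, and $E$ and its Hopf algebra factors have bijective antipodes. Coproducts are written $x_1\tens x_2$ and right coactions $v^0\tens v^1$. A superscript $+$ denotes the kernel of the counit.

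\subsection{Bicovariant calculi and their prolongations}
The following facts are in \cite{Wor,Brz,KS,MT,QRG}. An exterior algebra $\Omega$ on $E$ is a differential graded algebra (DGA) generated by $\Omega^0=E$ and $\extd E$. It is \emph{strongly bicovariant} if it is a graded super Hopf algebra whose coproduct $\Delta_*$ extends $\Delta$ and commutes with $\extd$. We then call it a \emph{prolongation} of $\Omega^1$. The outer components of $\Delta_*$ are coactions $\Delta_L,\Delta_R$ of $E$.

The left-invariant forms $\Lambda$ satisfy $\Omega\cong E\tens\Lambda$. They form a crossed $E$-module under $\Delta_R$ and $v\ra x=(Sx_1)vx_2$, which means that
\begin{equation}\label{YD}
(v\ra x_2)^0\tens x_1(v\ra x_2)^1=v^0\ra x_1\tens v^1x_2 .
\end{equation}
Equivalently, $\Delta_R(v\ra x)=v^0\ra x_2\tens(Sx_1)v^1x_3$. The braiding of crossed modules is $\Psi(v\tens w)=w^0\tens v\ra w^1$. The map $\varpi(x)=(Sx_1)\extd x_2$ is onto $V=\Lambda^1$ and obeys
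\begin{gather*}
\varpi(xy)=\varpi(x)\ra y+\eps(x)\varpi(y),\qquad \Delta_R\varpi=(\varpi\tens\id)\Ad,\\
\extd x=x_1\varpi(x_2),\qquad \extd\varpi(x)=-\varpi(x_1)\varpi(x_2),
\end{gather*}
where $\Ad(x)=x_2\tens(Sx_1)x_3$. Bicovariant first order calculi correspond to $\Ad$-stable right ideals $I=E^+\cap\ker\varpi$. We also use Woronowicz's extended crossed module $\tilde V=V\oplus k\theta$, in which $\theta$ is coinvariant and $\theta\ra x=\eps(x)\theta+\varpi(x)$.

An algebra map $f$ is \emph{differentiable in degree 1} if $f_*(x\extd y)=f(x)\extd f(y)$ is well defined. For a Hopf algebra map, this means that $f$ takes one defining ideal into the other. Such an $f$ extends to a DGA map out of $\Omega_{\max}$. The space $\Lambda^2_{\max}$ is the quotient of $V\tens V$ by the elements $\varpi(x_1)\tens\varpi(x_2)$ with $x\in I$.

For $\Omega_\wor$ we identify $\Lambda^n$ with the image of the braided antisymmetriser in $V^{\tens n}$. Thus $\Lambda$ is generated by $V$ under the shuffle product for $-\Psi$, and its braided coproduct is deconcatenation. In particular $\Lambda^n\subseteq\Lambda^i\tens\Lambda^{n-i}$, and the component $\Omega^n\to\Omega^1\tens\Omega^{n-1}$ of $\Delta_*$ is injective for $n\ge1$.

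\subsection{Cross products and super cross products}
A \emph{factorisation} of $E$ will mean unital subalgebras $A,H$ such that
\[\Delta A\subseteq E\tens A,\qquad \Delta H\subseteq H\tens E,\]
and the product $A\tens H\to E$ is bijective. Put $p(ah)=a\eps(h)$ and $r(ah)=\eps(a)h$. For $a\in A$, $h\in H$ and $x\in E$ we have
\begin{equation}\label{pr}
p(axh)=ap(x)\eps(h),\qquad r(axh)=\eps(a)r(x)h,\qquad p(x_1)r(x_2)=x.
\end{equation}
The kernels $EH^+$ and $A^+E$ of $p$ and $r$ are coideals, so $A$ and $H$ are quotient coalgebras of $E$. Reversing both the product and the coproduct exchanges the roles of $A$ and $H$. Each statement therefore has a \emph{mirror} version.

The four flavours are characterised by the following pairs of properties, where $B=H$ for a biproduct.
\begin{center}
\begin{tabular}{l|l}
$A\dcross H$ & $A$ and $H$ are subcoalgebras\\
$A\codcross H$ & $p$ and $r$ are algebra maps\\
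$A\rbiprod B$ & $A$ is a subcoalgebra and $p$ is an algebra map\\
$A\bicross H$ & $A$ is a subcoalgebra and $r$ is an algebra map
\end{tabular}
\end{center}
The actions are recovered as $p(ha)$ and $r(ha)$, and the coactions as $r(a_1)\tens a_2$ and $h_1\tens p(h_2)$. These characterisations hold in braided categories, hence for super Hopf algebras; see \cite[Section~2]{BD} and \cite{BCT}. We regard the flavour as part of the data of $E$.

For a prolongation $\Omega$, let $\Omega_A$ and $\Omega_H$ be the sub-DGAs generated by $A$ and $H$. Since $\Delta_*$ is a DGA map,
\begin{equation}\label{coideal}
\Delta_*\Omega_A\subseteq\Omega\tens\Omega_A,\qquad \Delta_*\Omega_H\subseteq\Omega_H\tens\Omega .
\end{equation}
If $A$ or $H$ is a subcoalgebra, then so is the DGA that it generates.

\begin{definition}
$\Omega$ is a \emph{super cross product} if the product $m:\Omega_A\tens\Omega_H\to\Omega$ is bijective and this factorisation has the flavour of $E$.
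\end{definition}

These are precisely the exterior algebras constructed in the four theorems of \cite{AM}. Those clearly satisfy the definition. Conversely, $m$ is a chain map, and hence so are $(\id\tens\eps)m^{-1}$ and $(\eps\tens\id)m^{-1}$. The recovered coproducts, actions and coactions are composites of these with the product and $\Delta_*$. They therefore commute with $\extd$, which is the remaining hypothesis in \cite{AM}. The canonical coactions on the factors are differentiable by (\ref{coideal}).

\subsection{Two-sided Hopf modules}
An \emph{$(A,H)$-Hopf module} is an $A$-$H$-bimodule $M$ that is also an $A$-$H$-bicomodule, with coactions $\lambda(\mu)=\mu^{-1}\tens\mu^0$ and $\rho(\mu)=\mu^0\tens\mu^1$ such that
\[\lambda(a\mu h)=p(a_1\mu^{-1})\tens a_2\mu^0h,\qquad \rho(a\mu h)=a\mu^0h_1\tens r(\mu^1h_2).\]
Let $M^{\rm co}$ be the space of elements coinvariant on both sides. The next proof adapts the usual argument for cleft extensions \cite{DT}.

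\begin{lemma}\label{hopfmod}
The product $A\tens M^{\rm co}\tens H\to M$ is bijective. Hence $M^{\rm co}\cong M/(A^+M+MH^+)$, and a morphism is injective or surjective exactly when its restriction to coinvariants is.
\end{lemma}
\begin{proof}
Let $s(x)=r(x_1)Sx_2$. From (\ref{pr}) we get $s(xh)=s(x)\eps(h)$, so $s=sp$. We also get $p(x_1)s(x_2)=\eps(x)$ and $s(a_1)a_2=\eps(a)$. As $p$ is a coalgebra map onto $A$, it follows that $s$ is the two-sided convolution inverse of $p:E\to E$. Applying $p$ to $p(x_1)s(x_2)=\eps(x)$ shows that $ps$ is also a right inverse. Thus $s=ps$ takes values in $A$.

Put $\Pi(\mu)=s(\mu^{-1})\mu^0$. Since $\Delta H\subseteq H\tens E$,
\[p(s(x_1)_1x_2)\tens s(x_1)_2=p(r(x_1)_1)\tens r(x_1)_2Sx_2=1\tens s(x),\]
so $\Pi$ takes values in the space $N$ of $\lambda$-coinvariants. Moreover $\mu^{-1}\Pi(\mu^0)=\mu$, and $\Pi(an)=\eps(a)n$ for $n\in N$. The product $A\tens N\to M$ therefore has inverse $\mu\mapsto\mu^{-1}\tens\Pi(\mu^0)$. Finally, $N$ is stable under $H$ and $\rho$, and the mirror argument gives $N\cong M^{\rm co}\tens H$.
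\end{proof}

We apply this to $\Omega$, with $\lambda=(p\tens\id)\Delta_L$ and $\rho=(\id\tens r)\Delta_R$, and to $\Omega_A\tens\Omega_H$, with $\lambda\tens\id$ and $\id\tens\rho$. By (\ref{pr}) and (\ref{coideal}), $m$ is a morphism. Its domain has coinvariants $L\tens R$, where $L$ consists of the $\lambda$-coinvariants in $\Omega_A$ and $R$ of the $\rho$-coinvariants in $\Omega_H$. Here $L^0=R^0=k$, and the proof above gives $\Omega_A=AL$ and $\Omega_H=RH$.

For $v\in\Lambda$ and $h\in H$ we also have the mutually inverse rules
\begin{equation}\label{swap}
vh=h_1(v\ra h_2),\qquad hv=(v\ra S^{-1}h_2)h_1.
\end{equation}
Hence the product $A\tens\Lambda\tens H\to\Omega$ is bijective. Let $e:\Omega^1\to V$ be $\eps\tens\id\tens\eps$ in this decomposition.

\begin{lemma}\label{degone}
Suppose that $A$ is a subcoalgebra. Then $m$ is bijective in degree 1 if and only if $V=\varpi(A)\oplus\varpi(S^{-1}H)$.
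\end{lemma}
\begin{proof}
By Lemma~\ref{hopfmod}, bijectivity means $(\Omega^1)^{\rm co}=L^1\oplus R^1$, and $e$ maps $(\Omega^1)^{\rm co}$ isomorphically to $V$. We have $e(L^1)=e(\Omega^1_A)=e(\extd A)$ and similarly $e(R^1)=e(\extd H)$. Now $e(\extd a)=\varpi(a)$, while (\ref{swap}) gives
\[e(\extd h)=\varpi(h_2)\ra S^{-1}h_1=-\varpi(S^{-1}h).\]
The last equality comes from expanding $\varpi(h_2S^{-1}h_1)=0$.
\end{proof}

\begin{lemma}\label{inj}
If $m$ is surjective and $\Omega_A\cap\Omega_H=k$, then $m$ is bijective.
\end{lemma}
\begin{proof}
Otherwise let $n\ge1$ be the least degree in which $m$ has a kernel. By Lemma~\ref{hopfmod} this kernel contains a nonzero $z=\sum_iz_i$ with $z_i\in L^i\tens R^{n-i}$. Let $\bar p$ and $\bar r$ be the quotient maps of $\Omega$ by $\Omega\,\Omega_H^+$ and $\Omega_A^+\Omega$. By (\ref{coideal}),
\[(\bar p\tens\bar r)\Delta_*m=\bar p\tens\bar r\quad\text{on }\Omega_A\tens\Omega_H.\]
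Surjectivity gives $\Omega\,\Omega_H^+=m(\Omega_A\tens\Omega_H^+)$, so $\bar p$ is injective on $\Omega_A^i$ for $i<n$. Likewise $\bar r$ is injective on $\Omega_H^i$ for $i<n$. Hence $z_i=0$ for $0<i<n$, and $z=\omega\tens1+1\tens\eta$. Then $\omega=-\eta\in\Omega_A^n\cap\Omega_H^n=0$, a contradiction.
\end{proof}

\subsection{Differentiable projections}

\begin{definition}
A bicovariant calculus $\Omega^1$ is \emph{adapted} if $m$ is bijective in degree 1 and each of $p,r$ that the flavour requires to be an algebra map is differentiable in degree 1, as a map $E\to E$.
\end{definition}

The first order part of a super cross product is clearly adapted.

\begin{lemma}\label{horiz}
Let $m$ be bijective in degree 1. If $p$ is an algebra map, it is differentiable in degree 1 exactly when $A\Omega_H^1$ is a sub-bimodule of $\Omega^1$. The mirror statement holds for $r$ and $\Omega_A^1H$.
\end{lemma}
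\begin{proof}
If $p_*$ exists, consider the vertical map $\nu=(p_*\tens\id)\Delta_R$ on $\Omega^1$, as for a quantum principal bundle \cite{QRG}. Its kernel is a sub-bimodule, and it contains $\Omega_H^1$ by (\ref{coideal}). Also $(\id\tens r)\nu(\omega h)=\omega\tens h$ for $\omega\in\Omega^1_A$. Hence $\ker\nu=A\Omega^1_H$.

Conversely, let $P=(\id\tens\eps)m^{-1}$ on $\Omega^1$, so that $P\extd=\extd p$. Its kernel $A\Omega^1_H+\Omega^1H^+$ is a right submodule, because $\ker p=EH^+$ is an ideal. Thus $P(\omega x)=P(\omega)p(x)$ for all $\omega\in\Omega^1$. The Leibniz rule now gives $P(x\extd y)=p(x)\extd p(y)$.
\end{proof}

\begin{proposition}\label{three}
Let $E$ be a double cross coproduct, biproduct or bicrossproduct and let $\Omega^1$ be adapted. A prolongation $\Omega$ is a super cross product if and only if $\Omega_A\cap\Omega_H=k$. This always holds for $\Omega_{\max}$, and it holds for $\Omega_\wor$ if $A$ is a subcoalgebra.
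\end{proposition}
\begin{proof}
For the first two claims we may assume, by mirror symmetry, that $p$ is an algebra map that is differentiable in degree 1. Lemma~\ref{horiz} gives $\Omega_H^nA\subseteq A\Omega_H^n$ for $n\ge1$, and we also have $H^+A\subseteq AH^+$. So $\Omega_A\Omega_H$ and $\Omega_A\Omega_H^+$ are right $E$-submodules stable under $\extd$. Any such graded subspace is a right ideal, since
\[\omega\,\extd x=(-1)^{|\omega|}\big(\extd(\omega x)-(\extd\omega)x\big).\]
Hence $\Omega_A\Omega_H=\Omega$, and $\Omega_A\Omega_H^+=\Omega\,\Omega_H^+$ is a two-sided ideal. If $\Omega_A\cap\Omega_H=k$, then $m$ is bijective by Lemma~\ref{inj}, and the projection onto $\Omega_A$ along this ideal is an algebra map. The same applies to $r$ when required, so the flavour is preserved. The converse is immediate.

On $\Omega_{\max}$, the map $p$ extends to a DGA endomorphism. It is the identity on $\Omega_A$ and the counit on $\Omega_H$, so $\Omega_A\cap\Omega_H=k$.

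Finally let $A$ be a subcoalgebra and put $Z=\Omega_A\cap\Omega_H$. Then $\Delta_*Z\subseteq Z\tens\Omega$, and $Z^0=k$, $Z^1=0$. So for $n\ge2$ the component $\Omega^n\to\Omega^1\tens\Omega^{n-1}$ of $\Delta_*$ kills $Z^n$. In $\Omega_\wor$ this forces $Z^n=0$.
\end{proof}

\section{Criteria for double cross (co)products}

From now on $\Omega^1$ is a bicovariant calculus on $E$, with ideal $I$ and cotangent space $V$. The factors carry the first order calculi $\Omega_A^1$ and $\Omega^1_H$.

\subsection{Woronowicz algebras on double cross products}
Proposition~\ref{three} does not apply to $E=A\dcross H$. If $V$ were a sum of two crossed submodules with trivial double braiding, we could use Gra\~na's tensor product theorem for Nichols algebras \cite{Gra}. However, neither $\varpi(A)$ nor $\varpi(H)$ need be an $E$-submodule, so a different argument is needed.

\begin{theorem}\label{thmdc}
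For $E=A\dcross H$ the following are equivalent.
\begin{enumerate}
\item Some prolongation of $\Omega^1$ is a super double cross product.
\item $V=\varpi(A)\oplus\varpi(H)$.
\item $\Omega_\wor(E)=\Omega_\wor(A)\dcross\Omega_\wor(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{degone}. Assume (2). Write $V_A=\varpi(A)$ and $V_H=\varpi(H)$, with projections $P_A,P_H$. These summands are crossed modules over $A$ and $H$ respectively. So $P_A,P_H$ are comodule maps, and
\[v\cdot h=P_A(v\ra h),\qquad w\cdot a=P_H(w\ra a)\]
are actions of $H$ on $V_A$ and of $A$ on $V_H$. Applying $S$ shows that $E=HA$ is also a factorisation, so we may interchange $A$ and $H$ in (i)--(iii) below.

(i) \emph{A quotient with trivial coaction.} Let $K_A=\{v\in V_A: v\ra H\subseteq V_A\}$. Since $E=HA$, this is the largest $E$-submodule inside $V_A$. For $v\in V_A$, applying $P_H\tens p$ to (\ref{YD}) with $x=h$ gives
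\[P_H(v\ra h)\tens1=P_H(v^0\ra h)\tens v^1.\]
Hence $\Delta_Rv-v\tens1\in K_A\tens A$. So $K_A$ is a crossed $E$-submodule and $V_A/K_A$ has trivial coaction. Define $K_H$ similarly and put $K=K_A\oplus K_H$. Then $\tilde V/K$ has trivial coaction, and on it (\ref{YD}) reads
\begin{equation}\label{cocentral}
u\ra x_2\tens x_1=u\ra x_1\tens x_2.
\end{equation}
Consequently $x_2\tens u\ra((Sx_1)x_3)=x\tens u$ for $u\in\tilde V/K$. Apply $\varpi$ to the first factor, and take $u$ to be the class of $v\in V$ or of $\theta$. This gives, for all $v,w\in V$,
\begin{equation}\label{modK}
w^0\tens v\ra w^1-w\tens v\in V\tens K,\qquad w^0\tens\varpi(w^1)\in V\tens K.
\end{equation}

(ii) \emph{The mixed parts of the braiding are mutually inverse.} Let
\[\psi=(P_H\tens P_A)\Psi|_{V_A\tens V_H},\qquad \psi'=(P_A\tens P_H)\Psi|_{V_H\tens V_A}.\]
For $u\in V_A$ we have $\psi'(\varpi(h)\tens u)=u^0\tens P_H\varpi(hu^1)$. Applying $P_A\tens P_H\varpi$ to (\ref{YD}) therefore gives
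\[\psi'(\varpi(h_1)\tens u\cdot h_2)=u^0\cdot h_1\tens P_H(\varpi(u^1)\ra h_2)+u\cdot h_1\tens\varpi(h_2).\]
The first term on the right vanishes, as $u^0\tens\varpi(u^1)\in V_A\tens K_A$ by (\ref{modK}). Hence, for $v\in V_A$,
\[\psi'\psi(v\tens\varpi(h))=\psi'\big(\varpi(h_2)\tens(v\cdot Sh_1)\cdot h_3\big)=v\tens\varpi(h).\]
By symmetry $\psi\psi'=\id$ as well.

Now $\Psi$ preserves $V_A\tens V_A$ and $V_H\tens V_H$, maps $V\tens V_A$ to $V_A\tens V$, and maps $V\tens V_H$ to $V_H\tens V$. For $\zeta\in V\tens V$, the mixed components of $\xi=(\id-\Psi)\zeta$ are thus $\xi_{AH}=\zeta_{AH}-\psi'\zeta_{HA}$ and $\xi_{HA}=\zeta_{HA}-\psi\zeta_{AH}$. It follows that in the Woronowicz algebra
\begin{equation}\label{mixed}
\xi_{HA}=-\psi\,\xi_{AH}\qquad\text{for all }\xi\in\Lambda^2.
\end{equation}

(iii) \emph{Projection to one factor.} Let $\Lambda_A,\Lambda_H\subseteq\Lambda$ be the subalgebras generated by $V_A,V_H$. They are the left-invariant parts of $\Omega_\wor(A)$ and $\Omega_\wor(H)$. We claim that
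\begin{equation}\label{proj}
P_A^{\tens n}\Lambda^n=\Lambda_A^n,\qquad P_H^{\tens n}\Lambda^n=\Lambda_H^n.
\end{equation}
The quotient map $V\to V/K_H$ commutes with the braiding, and $P_A$ factors through it. To prove the first equality we may therefore pass to this quotient calculus and assume $K_H=0$. Every $t\in V_H$ is then bi-invariant, hence primitive. So $\extd t$ is primitive of degree 2, and is zero in the Woronowicz algebra. Differentiating $t\ra a=(Sa_1)ta_2$ gives
\[\extd(t\ra a)=-\varpi(a_1)(t\ra a_2)-(t\ra a_1)\varpi(a_2).\]
The left side lies in $\extd V=\extd V_A\subseteq\Lambda_A^2$. By (\ref{cocentral}) we have $t\cdot a_2\tens a_1=t\cdot a_1\tens a_2$, so
\[\varpi(a_2)(t\cdot a_1)+(t\cdot a_1)\varpi(a_2)\in\Lambda_A^2.\]
Replacing $t\tens a$ by $t\cdot Sa_1\tens a_2$ gives $\varpi(a)t+t\varpi(a)\in\Lambda_A^2$. Thus $\Lambda_A+\Lambda V_H$ is a left ideal containing $1$, and equals $\Lambda$. Each term of a shuffle product $\xi t$ has an entry in $V_H$, so $P_A^{\tens n}$ kills $\Lambda^{n-1}V_H$. This proves the first equality in (\ref{proj}), and the second follows by symmetry.

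(iv) \emph{Conclusion.} We return to the original $V$. Decompose $V^{\tens n}$ according to words in the letters $A,H$, and let $\chi$ be the projection onto the words $A^iH^{n-i}$, $0\le i\le n$. By (\ref{proj}) and $\Lambda^n\subseteq\Lambda^i\tens\Lambda^{n-i}$, it maps $\Lambda$ to $\Lambda_A\tens\Lambda_H$. We also have $\Lambda^n\subseteq V^{\tens j}\tens\Lambda^2\tens V^{\tens(n-j-2)}$ for every $j$. So (\ref{mixed}) and induction on the number of inversions in a word show that $\chi$ is injective on $\Lambda$.

For $\omega\in\Lambda_A^i$ and $\eta\in\Lambda_H$, every nontrivial shuffle in $\omega\eta$ moves the first entry of $\eta$ into one of the first $i$ places. That entry stays in $V_H$, because $\Psi(V\tens V_H)\subseteq V_H\tens V$. Hence
\[\chi(\omega\eta)\in\omega\tens\eta+\Lambda_A^{<i}\tens\Lambda_H.\]
So the product $\Lambda_A\tens\Lambda_H\to\Lambda$ followed by $\chi$ is bijective. Since $\chi$ is injective, the product is bijective. Finally $\Omega_A=A\Lambda_A$, $\Omega_H=\Lambda_HH$ and $\Omega\cong A\tens\Lambda\tens H$, so $m$ is bijective. Both factors are subcoalgebras, which proves (3).
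\end{proof}

\begin{example}\label{exmax}
The theorem is false with $\Omega_{\max}$ in place of $\Omega_\wor$. Let $A=\C[x]$, $H=\C[y]$ and $E=\C[x,y]$, with $x,y$ primitive, and let $I=((x-y)^2)+(x,y)^3$. Then condition (2) holds, but $\Omega_{\max}\ne\Omega_A\Omega_H$.
\end{example}
\begin{proof}
Write $[f]=\varpi(f)$. The space $V$ has basis $[x],[x^2],[y],[y^2]$, with $2[xy]=[x^2]+[y^2]$. Define a functional $\phi$ on $V\tens V$ by
\[\phi([y]\tens[x^2])=1,\qquad\phi([y^2]\tens[x])=-1,\]
and by zero on the other basis tensors. By homogeneity, $\phi$ descends to $\Lambda^2_{\max}$ if it kills $[f_1]\tens[f_2]$ for all cubic monomials $f$. This is clear for $x^3$ and $y^3$. For $x^2y$ the contributing terms are $[y]\tens[x^2]+2[xy]\tens[x]$, and for $xy^2$ they are $2[y]\tens[xy]+[y^2]\tens[x]$. Both give $1-1=0$. So $\phi$ is a nonzero functional on $\Lambda^2_{\max}$ that vanishes on $V_AV_A+V_AV_H+V_HV_H$. As $\Omega\cong A\tens\Lambda\tens H$, the map $m$ is not onto.
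\end{proof}

\subsection{Maximal prolongations on double cross coproducts}
Here $E=A\tens H$ as an algebra, and $p,r$ are Hopf algebra maps onto $A,H$.

\begin{theorem}\label{thmcodc}
For $E=A\codcross H$ the following are equivalent.
\begin{enumerate}
\item Some prolongation of $\Omega^1$ is a super double cross coproduct.
\item $I=(I\cap A)\oplus(I\cap H)\oplus A^+H^+$.
\item $\Omega_{\max}(E)=\Omega_{\max}(A)\codcross\Omega_{\max}(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (1). Under (1), $\Omega$ is the super tensor product DGA, so
\begin{equation}\label{fibre}
\Lambda\cong\Omega/E^+\Omega=(\Omega_A/A^+\Omega_A)\tens(\Omega_H/H^+\Omega_H).
\end{equation}
Here $\varpi(x)$ corresponds to the class of $\extd x$, and (2) follows.

Assume (2). Then $p(I)=I\cap A$ and $r(I)=I\cap H$ define bicovariant calculi $\Gamma_A,\Gamma_H$ on the quotient Hopf algebras. The induced maps $p_*,r_*$ identify their cotangent spaces with $\varpi(A)$ and $V/\varpi(A)$ respectively. Consider
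\[\Phi=(p_*\tens r)\Delta_R+(p\tens r_*)\Delta_L:\ \Omega^1\to(\Gamma_A\tens H)\oplus(A\tens\Gamma_H).\]
This is a bimodule map to the tensor product calculus on $E$, and it commutes with $\extd$. For $v=\varpi(a)$ we have $r_*v=0$ and
\[v^0\tens r(v^1)=\varpi(a_2)\tens Sr(a_1)\in\varpi(A)\tens H.\]
So $\Phi$ maps $E\tens\varpi(A)$ to the first summand by $x\tens v\mapsto xr(v^1)\tens v^0$. This map has inverse $x\tens v\mapsto xS^{-1}r(v^1)\tens v^0$, using the antipode of $H$. The map induced from $E\tens(V/\varpi(A))$ to the second summand is the identity. Hence $\Phi$ is an isomorphism and $\Omega^1$ is adapted.

By Proposition~\ref{three}, $\Omega_{\max}(E)$ is a super double cross coproduct. The natural surjection $\Omega_{\max}(A)\to\Omega_A$ has a left inverse induced by $p$, and similarly for $H$. This proves (3).
\end{proof}

\begin{example}\label{exwor}
The theorem is false with $\Omega_\wor$ in place of $\Omega_{\max}$. Let $E=\C[u,v,z,u',v',z']$ be the coordinate algebra of a product of two Heisenberg groups, with $u,v,u',v'$ primitive and
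\[\Delta z=z\tens1+1\tens z+v\tens u,\qquad\Delta z'=z'\tens1+1\tens z'+v'\tens u'.\]
Then $E=A\codcross H$ with $A=\C[u,z,u']$ and $H=\C[v',z',v]$. Take the ideals
\[I_A=(u'-zu,\,u^2,\,z^2u,\,z^3)\subseteq A,\qquad I_H=(v-z'v',\,v'^2,\,z'^2v',\,z'^3)\subseteq H.\]
Then $I=I_A\oplus I_H\oplus A^+H^+$ defines an 8-dimensional bicovariant calculus whose Woronowicz algebra is not a super double cross coproduct.
\end{example}
\begin{proof}
Here $\Ad$ is an algebra map fixing the primitive generators, with $\Ad z=z\tens1+v\tens u-u\tens v$ and likewise for $z'$. So $I$ is $\Ad$-stable if it is stable under the four derivations $u\partial_z$, $v\partial_z$, $u'\partial_{z'}$, $v'\partial_{z'}$. The first preserves $I_A$ and $A^+$ and kills $H$. The second preserves $I$ because $\partial_zI\subseteq E^+$ and $vE^+\subseteq I$. The other two follow on exchanging $(u,z,u')$ with $(v',z',v)$.

Writing $[f]=\varpi(f)$ again, we find
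\[(\id-\Psi)([z]\tens[z])=-[v]\tens[u'],\qquad(\id-\Psi)([z']\tens[z'])=[u']\tens[v],\]
and $\Psi$ is the flip on $[v]\tens[u']$. Since $\extd z=[z]+v[u]$ and $\extd z'=[z']+v'[u']$, modulo $E^+\Omega$ we have
\[(\extd z)^2\equiv[z][z]=-[v]\tens[u'],\qquad(\extd z')^2\equiv[z'][z']+[v][u']=[v]\tens[u'].\]
The images of $\Omega_A^2$ and $\Omega_H^2$ in $\Omega/E^+\Omega$ thus meet nontrivially, contrary to (\ref{fibre}).
\end{proof}

\section{Criteria for biproduct Hopf algebras}

In this section $E=A\rbiprod B$, where $B$ is a Hopf algebra in the category of crossed $A$-modules. The map $p$ is a Hopf algebra projection and $ba=a_1(b\ra a_2)$.

\subsection{Exterior algebras that are super biproducts}

\begin{theorem}\label{thmbip}
For $E=A\rbiprod B$ the following are equivalent.
\begin{enumerate}
\item Some prolongation of $\Omega^1$ is a super biproduct.
\item $V=\varpi(A)\oplus\varpi(S^{-1}B)$ and $\varpi(S^{-1}B)$ is an $E$-submodule.
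\item $p(I)\subseteq I$ and $E^+=I+A^++S^{-1}B^+$.
\item Both $\Omega_{\max}(E)$ and $\Omega_\wor(E)$ are super biproducts.
\end{enumerate}
\end{theorem}
\begin{proof}
If $p(I)\subseteq I$, then $p$ induces an idempotent on $V$. Its image is $\varpi(A)$, and its kernel $\varpi(\ker p)$ is a submodule containing $\varpi(S^{-1}B)$. So (3) implies (2).

Conversely, $p$ commutes with $S$, so $\ker p=S^{-1}(EB^+)=(S^{-1}B^+)E$. Under (2) we get $\varpi(\ker p)=\varpi(S^{-1}B)$. For $x\in I$, the element $\varpi(px)=\varpi(px-x)$ then lies in both summands and is zero. This gives (3).

By Lemma~\ref{degone}, these equivalent conditions say exactly that $\Omega^1$ is adapted. They therefore follow from (1), and they imply (4) by Proposition~\ref{three}. Clearly (4) implies (1).
\end{proof}

\subsection{Extension of a calculus on $A$}
Now suppose that only a bicovariant calculus on $A$ is given, with ideal $I_A$ and Maurer--Cartan form $\varpi_A:A\to U$. We say that it \emph{extends} if there is a super cross product $\Omega$ on $E$ with $I\cap A=I_A$, so that $\Omega_A^1$ is the given calculus. Define
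\[f:E\to U\tens B,\qquad f(y)=\varpi_A(p(y_2))\tens r((Sy_1)y_3),\qquad I_0=E^+\cap\ker f.\]

\begin{proposition}\label{bipext}
The calculus on $A$ extends to $A\rbiprod B$ if and only if $E^+=I_0+A^++S^{-1}B^+$. In that case $I_0$ defines an extension, whose first order calculus is a quotient of that of every other extension.
\end{proposition}
\begin{proof}
Let $F=(\varpi_Ap\tens\id)\Ad$, so that $f=(\id\tens r)F$. We have $(\varpi_Ap\tens p)\Ad=\Delta_R\varpi_Ap$. Together with (\ref{pr}) and the coaction property of $\Ad$, this shows that $F$ is $f$ followed by $u\tens b\mapsto u^0\tens u^1b$. Hence $\ker F=\ker f$.

It follows that $I_0$ is the largest $\Ad$-subcomodule of the right ideal $J=p^{-1}(I_A)$. It is itself a right ideal, since $\Ad(xy)=x_2y_2\tens(Sy_1)(Sx_1)x_3y_3$. Also $p(I_0)\subseteq I_A\subseteq I_0$, so $I_0\cap A=I_A$. If the stated equality holds, then Theorem~\ref{thmbip}(3) applies to $I_0$.

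Conversely, the ideal $I$ of any extension has $p(I)\subseteq I\cap A=I_A$. So $I\subseteq J$, and hence $I\subseteq I_0$. The equality follows from Theorem~\ref{thmbip}(3) for $I$.
\end{proof}

For braided linear spaces and Nichols algebras, this condition can be tested on the generators.

\begin{theorem}\label{thmgraded}
Let $B=\bigoplus_{n\ge0}B_n$ be a graded braided Hopf algebra with $B_0=k$, generated by $X=B_1$. The calculus on $A$ extends to $A\rbiprod B$ if and only if
\begin{equation}\label{crit}
(\id-\Psi^2)(U\tens X)\subseteq\{\varpi_A(S^{-1}x^1)\tens x^0 : x\in X\},
\end{equation}
where $\Psi^2=\Psi_{X,U}\Psi_{U,X}$. In particular, an extension requires ${\rm rank}(\id-\Psi^2)\le\dim X$.
\end{theorem}
\begin{proof}
The Hopf algebra $E$ is graded by $E_n=AB_n=B_nA$, and $I_0$ is graded. Applying $S^{-1}$ gives $E_n=A\,S^{-1}B_n$, so $E_{n+1}=E_1\,S^{-1}B_n$. The condition in Proposition~\ref{bipext} is that $E_n\subseteq I_0+S^{-1}B_n$ for all $n\ge1$. Since $I_0$ is a right ideal, the case $n=1$ implies the others. The condition is therefore $f(E_1)=f(S^{-1}X)$.

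For $x\in X$ we have
\[\Delta x=x^0\tens x^1+1\tens x,\qquad Sx=-x^0Sx^1,\qquad S^{-1}x=-(S^{-1}x^1)x^0.\]
We compute in $\tilde U\tens X$, where $f(y)=\theta\ra p(y_2)\tens r((Sy_1)y_3)$ for $y\in E_1$. Let $a\in A$ and $u=\theta\ra a$. Of the three terms in the iterated coproduct of $x$, the one with middle entry in $X$ is killed by $p$. Using $r(xc)=x\ra c$ for $c\in A$, the other two give
\[f(ax)=u\tens x-u^0\ra x^2\tens x^0\ra\big((Sx^1)u^1x^3\big)=(\id-\Psi^2)(u\tens x).\]
Thus $f(A^+X)$ is the left side of (\ref{crit}). Next,
\[\Psi^2(\theta\ra S^{-1}x^1\tens x^0)=\Psi(x\tens\theta)=\theta\tens x,\]
so $f(S^{-1}x)=-\varpi_A(S^{-1}x^1)\tens x^0$. Thus $f(S^{-1}X)$ is the right side of (\ref{crit}). The result follows because $E_1=A^+X+S^{-1}X$.
\end{proof}

\subsection{Examples of extensions and obstructions}

\begin{example}
Let $A=kG$ be a group algebra, so that $X=\bigoplus_gX_g$ and $U$ has trivial coaction. Then $\Psi^2(u\tens x)=u\ra g\tens x$ for $x\in X_g$. By Theorem~\ref{thmgraded}, the calculus extends if and only if
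\[U\ra(g-1)\subseteq k\,\varpi_A(g^{-1})\qquad\text{whenever }X_g\ne0.\]
For instance, let $G$ be a finite complex reflection group acting on $U$ with no nonzero invariants. Choose $\vartheta\in U$ outside the reflecting hyperplanes and set $\varpi_A(g)=\vartheta\ra g-\vartheta$. For a reflection $g$, the vector $\varpi_A(g^{-1})$ spans $U\ra(g-1)$, and these lines span $U$. This calculus therefore extends to $\C G\rbiprod B$ whenever $X$ is supported on reflections. This includes the Fomin--Kirillov algebras over $S_n$ and their Coxeter group analogues \cite{MS}.

The same argument works for $G=\mathbb Z^l$, with the $i$th generator rescaling the $i$th coordinate of $U=\C^l$ by a scalar other than $0,1$, and $\vartheta=(1,\dots,1)$. It gives super biproduct calculi on the quantum Borel algebras $U_q(b_+)$ of every type.
\end{example}

\begin{example}
Let $N\ge3$ and let $q\in\C^\times$ not be a root of unity. The $q$-Euclidean group is $A\rbiprod B$, where $A=\C_q[SO_N]\tens\C[\varsigma^{\pm1}]$ includes a dilaton and $X$ is the vector comodule \cite[Chapter~10]{Ma}. The standard $N^2$-dimensional calculus on $\C_q[SO_N]$ has cotangent space $W'\tens W$, where $W',W$ are vector comodules. The action on $W$ is induced by the same coquasitriangular structure as that on $X$, and the action on $W'$ by its conjugate \cite[Chapter~14]{KS}.

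Suppose that $U$ contains $W'\tens W$ as a crossed submodule, with $\varsigma$ acting by a scalar. This holds for the tensor product with any bicovariant calculus on the dilaton. The double braiding of $W'$ with $X$ is a scalar, so on $W'\tens W\tens X$ we have $\Psi^2=c\,\id\tens\hat R^{\pm2}$ for some scalar $c$. The braid matrix $\hat R$ has eigenvalues $q,-q^{-1},q^{1-N}$, with multiplicities $\binom{N+1}2-1,\binom N2,1$. Their squares are distinct, so
\[{\rm rank}(\id-\Psi^2)\ge N\left(\tbinom N2+1\right)>\dim X.\]
No such calculus extends, whatever calculus and action one tries on $B$. Related restrictions for particular constructions on inhomogeneous orthogonal quantum groups were found in \cite{AC}.
\end{example}

\section{Criteria for bicrossproduct Hopf algebras}

Finally let $E=A\bicross H$. Here $A$ is a Hopf subalgebra and $r$ is a Hopf algebra map onto $H$.

\subsection{Exterior algebras that are super bicrossproducts}

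\begin{theorem}\label{thmbic}
For $E=A\bicross H$ the following are equivalent.
\begin{enumerate}
\item Some prolongation of $\Omega^1$ is a super bicrossproduct.
\item $V=\varpi(A)\oplus\varpi(S^{-1}H)$ and $\varpi(A)$ is an $E$-submodule.
\item Both $\Omega_{\max}(E)$ and $\Omega_\wor(E)$ are super bicrossproducts.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{three} it suffices to show that (2) is equivalent to $\Omega^1$ being adapted. By Lemmas~\ref{degone} and~\ref{horiz}, we need only show that $\Omega_A^1H=A\varpi(A)H$ is a sub-bimodule exactly when $\varpi(A)$ is a submodule.

If it is a sub-bimodule, then it contains $\varpi(a)\ra x=(Sx_1)\varpi(a)x_2$. Applying $e$ gives $\varpi(a)\ra x\in\varpi(A)$. Conversely, if $\varpi(A)$ is a submodule, then $\varpi(A)H=H\varpi(A)$ by (\ref{swap}). So $\Omega_A^1H=E\varpi(A)$, which is a sub-bimodule.
\end{proof}

As for biproducts, this lets us start from a calculus on $A$ alone.

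\begin{theorem}\label{thmbicext}
A bicovariant calculus on $A$ with cotangent space $U$ extends to $E=A\bicross H$ if and only if the action of $A$ on $U$ extends to an action of $E$ that makes $U$, with its given coaction, a crossed $E$-module.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thmbic}(2), as $U=\varpi(A)$. For the converse, recall that a crossed $A$-module $N$ induces a crossed $E$-module $N\tens_AE$, with action by right multiplication and coaction
\begin{equation}\label{induced}
n\tens x\mapsto(n^0\tens x_2)\tens(Sx_1)n^1x_3.
\end{equation}
Induction is exact because $E$ is free over $A$. By hypothesis, the action $U\tens_AE\to U$ is a surjective morphism of crossed $E$-modules. Let $K$ be its kernel and put $Y=(\tilde U\tens_AE)/K$. We obtain an exact sequence
\[0\to U\to Y\to k\tens_AE\cong H\to0.\]
The class $\vartheta$ of $\theta\tens1$ is coinvariant. So $I=\{x\in E^+:\vartheta\ra x=0\}$ is an $\Ad$-stable right ideal, with $V=\vartheta\ra E^+$ and $\varpi(x)=\vartheta\ra x-\eps(x)\vartheta$.

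On $A$ the map $\varpi$ equals $\varpi_A$. Hence $I\cap A=I_A$, and $\varpi(A)=U$ is a submodule. The image of $\varpi(x)$ in $H$ is $r(x)-\eps(x)$, so $V/U\cong H^+$. Under this identification, the map $H^+\to V/U$, $h\mapsto\varpi(S^{-1}h)$, is the inverse antipode of $H$. It is bijective, so $V=U\oplus\varpi(S^{-1}H)$ and Theorem~\ref{thmbic} applies.
\end{proof}

This construction gives $H$ its universal first order calculus. We do not claim that there is always an extension with finite-dimensional $V$.

\subsection{Examples from matched pairs of Lie algebras}
Let $M$ be a connected complex affine algebraic group with Lie algebra $\mathfrak m$, and let $\mathfrak g$ be a finite-dimensional Lie algebra. Consider a bicrossproduct $E=\C[M]\bicross U(\mathfrak g)$ whose coaction preserves $\mathfrak g$. Thus $[\xi,a]=\xi\la a$ and $\Delta\xi=\xi^0\tens\xi^1+1\tens\xi$ for $\xi\in\mathfrak g$. View $\phi\in\mathfrak m$ as a derivation at the identity. The associated Lie algebra $\mathfrak g\dcross\mathfrak m$ \cite[Chapter~8]{Ma} has mixed bracket
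\[[\phi,\xi]=\phi\la\xi+\phi\ra\xi,\qquad \phi\la\xi=\xi^0\phi(\xi^1),\qquad(\phi\ra\xi)(a)=\phi(\xi\la a).\]

\begin{corollary}\label{lie}
The classical calculus on $M$ extends to $\C[M]\bicross U(\mathfrak g)$ if and only if the coadjoint representation of $\mathfrak m$ extends to a representation of $\mathfrak g\dcross\mathfrak m$ on $\mathfrak m^*$.
\end{corollary}
\begin{proof}
The cotangent space is $\mathfrak m^*$, with the trivial action of $A=\C[M]$ and the coadjoint coaction. Since $E/A^+E=U(\mathfrak g)$, extending the action to $E$ amounts to choosing a right action of $\mathfrak g$. The crossed module condition need only be checked on algebra generators. It therefore says that the action map $\mathfrak m^*\tens_AE\to\mathfrak m^*$ is a comodule map on $\mathfrak m^*\tens(\C\oplus\mathfrak g)$.

As $A$ is commutative and $(S\xi^0)\xi^1=-\xi$, the coaction (\ref{induced}) becomes
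\[v\tens\xi\mapsto(v^0\tens\xi^0)\tens v^1\xi^1-(v^0\tens1)\tens\xi\la v^1.\]
So $\mathfrak m^*\tens(\C\oplus\mathfrak g)$ is a rational $M$-module. Since $M$ is connected, equivariance can be tested on $\mathfrak m$. Writing $\phi v=v^0\phi(v^1)$, it reads
\[\phi(v\ra\xi)=(\phi v)\ra\xi+v\ra(\phi\la\xi)-(\phi\ra\xi)v.\]
With $\xi v=-v\ra\xi$, this is $\phi\xi v-\xi\phi v=[\phi,\xi]v$. Now apply Theorem~\ref{thmbicext}.
\end{proof}

The standard $\kappa$-Poincar\'e group in spacetime dimension $n\ge2$ is of this form over $\C$. Here $M=SO_n$, the Lie algebra $\mathfrak g$ has nonzero brackets $[x_i,t]=\lambda x_i$ for $1\le i<n$ with $\lambda\ne0$, and $\mathfrak g\dcross\mathfrak m=so_{n+1}$ with the usual inclusion of $so_n$; see \cite[Chapter~9]{QRG}. We impose no $*$-structure.

\begin{proposition}\label{poinc}
The classical calculus on $SO_n$ extends to a super bicrossproduct on the $\kappa$-Poincar\'e group if and only if $n\in\{2,3,5\}$.
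\end{proposition}
\begin{proof}
By Corollary~\ref{lie}, we must decide when $\Lambda^2\C^n$ is the restriction of an $so_{n+1}$-module. For $n=2$ the trivial module works. For $n=3$ and $n=5$, the modules $\Lambda^2\C^4$ and $\Lambda^3\C^6$ respectively restrict to two copies of $\Lambda^2\C^n$. Their self-dual halves restrict to one copy.

For $n=4$, the nontrivial simple $so_5$-modules of dimension at most 6 have dimension 4 or 5. Every 6-dimensional module thus has an invariant vector, whereas $\Lambda^2\C^4$ has none.

For $n\ge6$, the module $\Lambda^2\C^n$ is simple with highest weight $(1,1,0,\dots,0)$. An extension would be simple, say of highest weight $\ell$. The branching rule \cite[Section~8.1]{GW} says that its restriction contains exactly the highest weights $\mu$ with $\mu_i-\ell_i\in\mathbb Z$ and $\ell_1\ge\mu_1\ge\ell_2\ge\mu_2\ge\cdots$, the last entry of the chain being taken in absolute value. This forces $\ell_2=1$, $\ell_3\in\{0,1\}$ and $\ell_i=0$ for $i>3$. If $\ell_3=0$, then $(1,0,\dots,0)$ also occurs. If $\ell_3=1$, then $(1,1,1,0,\dots,0)$ also occurs. In both cases the restriction is not simple, a contradiction.
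\end{proof}

The obstruction for $n=4$ is consistent with the extra 1-forms found by direct calculation in \cite{KMS,Prz}. It shows that no choice of calculus on $\kappa$-Minkowski space, of finite or infinite dimension, gives a super bicrossproduct with the classical calculus on the Lorentz group in four dimensions.

\end{document}
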